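\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\noi}{\noindent}

\begin{document}

\title[Conformal approximation of a triangle]{Conformal approximation of the
equilateral triangle\\ A short proof of a theorem on the Extended Courant
Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'erard and Helffer have constructed smooth, strictly convex plane domains in
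which the sum of a second Neumann eigenfunction and a constant has exactly
three nodal domains. We give a short proof of their theorem. Our domains are
dilated images of concentric disks under the Schwarz--Christoffel map of the
equilateral triangle. The analysis then takes place in the unit disk, and the
only estimate needed comes from its explicit Neumann function.\\[5pt]
\noi\textsc{R\'esum\'e.} B\'erard et Helffer ont construit des domaines plans,
lisses et strictement convexes, dans lesquels la somme d'une deuxi\`eme
fonction propre de Neumann et d'une constante a exactement trois domaines
nodaux. Nous donnons une preuve courte de leur th\'eor\`eme. L'application de
Schwarz--Christoffel du triangle \'equilat\'eral ram\`ene toute l'analyse au
disque unit\'e, dont la fonction de Neumann est explicite.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Given a bounded Lipschitz domain $\Omega\subset\R^2$, let
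$0=\nu_1(\Omega)<\nu_2(\Omega)\le\cdots$ be the eigenvalues, repeated according
to multiplicity, of the Neumann problem
\begin{equation}\label{E-neumann}
\left\{
\begin{array}{ll}
-\Delta\varphi=\nu\,\varphi & \text{in } \Omega\,,\\[3pt]
\partial_n\varphi=0 & \text{on } \partial\Omega\,.
\end{array}
\right.
\end{equation}
The first eigenfunctions are the nonzero constants. By the \emph{nodal domains}
of a continuous real function $v$ on $\Omega$, we mean the connected components
of $\{x\in\Omega \mid v(x)\ne0\}$. For eigenfunctions, their number obeys the
following bound \cite[\S~VI.6]{CH}.

\begin{theorem}[Courant]\label{T-courant}
An eigenfunction belonging to $\nu_k(\Omega)$ has at most $k$ nodal domains.
\end{theorem}

The \emph{Extended Courant Property} is the assertion, made in a footnote of
\cite[p.~454]{CH}, that the same bound holds for linear combinations of the
first $k$ eigenfunctions. It holds on an interval (Sturm), and fails on the
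round $\R\mathrm{P}^3$ (Arnold, Viro); see \cite{BH1} for this history.
Gladwell and Zhu \cite{GZ} examined it for plane domains with the Dirichlet
condition. B\'erard and Helffer \cite{BH1} showed that it fails for the
equilateral triangle, and other polygonal counterexamples appear in \cite{BCH}.
The next theorem \cite[Theorem~1.2]{BH} shows that the failure does not require
corners.

\begin{theorem}[B\'erard--Helffer]\label{T-main}
Let $\cT$ be an open equilateral triangle. There is a family
$\{\Omega_t\}_{0<t<t_0}$ of bounded, strictly convex, $C^\infty$ domains,
invariant under all the symmetries of $\cT$, with the following properties.
\begin{enumerate}
\item The domains $\Omega_t$ increase strictly with $t$, and converge to $\cT$
for the Hausdorff distance when $t\to0$.
\item Each $\Omega_t$ has a second Neumann eigenfunction, even with respect to
an axis of $\cT$, whose sum with a suitable constant has exactly three nodal
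domains. In particular, the Extended Courant Property fails for every
$\Omega_t$.
\end{enumerate}
\end{theorem}

The proof in \cite{BH}, the only one we know of, compares eigenfunctions
defined on different domains, following Jerison and Nadirashvili \cite{JN}. It
uses $H^2$ estimates and extension operators which are uniform over a class of
convex domains, a study of nodal lines showing that $\nu_2(\Omega_t)$ is
double, and uniform $H^3$ estimates near the moving boundary.

The purpose of this paper is to show that none of this is needed if the family
is chosen differently. Let $F$ be the conformal map from the unit disk $\D$ onto
$\cT$ given by the Schwarz--Christoffel formula. We take for $\Omega_t$ a dilate
of $F(r\D)$, with $r=1-t^3$. Pulled back to $\D$, problem \eqref{E-neumann}
keeps the same operator and the same boundary condition. Only a weight depends
on $t$, and all the weights are dominated by one explicit function. A
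compactness lemma in the disk then gives the convergence of the eigenfunctions
and, away from three points, of their gradients, up to the boundary. Besides
textbook analysis and Theorem~\ref{T-courant}, we only use Lam\'e's description
of the second eigenspace of $\cT$.

Three ideas are taken from \cite{BH1,BH}: to perturb the even eigenfunction of
the triangle, to separate two nodal domains by the axis of symmetry, and to rule
out further nodal domains by locating critical points. Conformal
transplantation of the Neumann problem to the disk is classical \cite{Sz}.
Burenkov, Gol'dshtein and Ukhlov \cite{BGU} used it to study the stability of
eigenvalues. The convexity of $F(r\D)$, which we check directly, is a case of a
theorem of Study \cite{St}.

\subsection*{Organization of the paper}
Section~\ref{S-comp} contains the compactness lemma. In Section~\ref{S-dom}, we
describe the eigenfunction of the triangle, define $\Omega_t$, and establish the
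geometric part of Theorem~\ref{T-main}. In Section~\ref{S-proof}, we pass to the
limit and count the nodal domains.

\begin{remark}
The domains obtained here have real analytic boundaries with positive
curvature. They differ from those of \cite{BH}, and we do not reprove the
general deformation lemma of that paper. As in \cite{BH}, the number $t_0$ is
not explicit.
\end{remark}

\section{A compactness argument}\label{S-comp}

\noi\textbf{Notation.} We identify $\R^2$ with $\bC$, and put
\[
j=e^{2i\pi/3}\,,\qquad V=\{1,j,j^2\}\,,\qquad w(z)=|1-z^3|^{-4/3}\,.
\]
The function $w$ is continuous off $V$, and belongs to $L^{4/3}(\D)$ because
$\frac{16}{9}<2$. Integrals over plane domains are taken with respect to the
area measure $dA$.

\begin{lemma}\label{L-comp}
Let $(v_m)$ be a sequence of real functions in $C^2(\wb{\D})$ such that, for
some constant $M$,
\[
|v_m|\le M \text{ and } |\Delta v_m|\le Mw \text{ in } \D\,,\qquad
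\partial_n v_m=0 \text{ on } \partial\D\,.
\]
Then, along a subsequence, $v_m$ converges uniformly on $\wb{\D}$ and weakly in
$H^1(\D)$, and $\nabla v_m$ converges uniformly on the compact subsets of
$\wb{\D}\setminus V$.
\end{lemma}

\begin{proof}
The Neumann function of the disk is
\[
N(z,\zeta)=\tfrac1{2\pi}\log|z-\zeta|+\tfrac1{2\pi}\log|1-\bar z\zeta|\,.
\]
For $z\in\D$, the function $N(z,\cdot)$ has Laplacian $\delta_z$ in $\D$, and
constant normal derivative $\frac1{2\pi}$ on $\partial\D$. By Green's formula,
$v_m(z)-\int_\D N(z,\cdot)\,\Delta v_m$ is the mean value of $v_m$ on
$\partial\D$. Hence
\begin{equation}\label{E-grad}
\nabla v_m(z)=\int_\D \nabla_zN(z,\zeta)\,\Delta v_m(\zeta)\,dA(\zeta)\,,
\qquad z\in\D\,.
\end{equation}
Since $|1-\bar z\zeta|\ge|z-\zeta|$ on $\wb{\D}\times\wb{\D}$, the kernel
$\nabla_zN$ is continuous there off the diagonal, and
\begin{equation}\label{E-kernel}
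|\nabla_zN(z,\zeta)|\le\frac1{\pi|z-\zeta|}\,.
\end{equation}

We have $w\in L^{4/3}(\D)$, $|z|^{-1}\in L^{12/7}(2\D)$, and
$\frac34+\frac7{12}=1+\frac13$. By Young's convolution inequality,
$(\nabla v_m)$ is bounded in $L^3(\D)$. Thus $(v_m)$ is bounded in
$W^{1,3}(\D)$, which embeds compactly in $C(\wb{\D})$ and continuously in
$H^1(\D)$. This gives the first two convergences.

Now fix $z_0\in\wb{\D}\setminus V$ and a small $\varepsilon>0$. Since $w$ is
bounded near $z_0$, it follows from \eqref{E-kernel} that the region
$|\zeta-z_0|<\varepsilon$ contributes $O(\varepsilon)$ to \eqref{E-grad},
uniformly in $z$ and $m$. The contributions of the region
$|\zeta-z_0|\ge\varepsilon$ are uniformly bounded and equicontinuous for
$|z-z_0|\le\varepsilon/2$, because the kernel is uniformly continuous for such
$(z,\zeta)$, and $(\Delta v_m)$ is bounded in $L^1(\D)$. As $\varepsilon$ is
arbitrarily small, $(\nabla v_m)$ is bounded and equicontinuous at $z_0$. The
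Arzel\`a--Ascoli theorem gives the last convergence.
\end{proof}

\section{The equilateral triangle and its approximations}\label{S-dom}

\subsection{Preparation}\label{SS-prep}

After a similarity, we may assume that the vertices of $\cT$ are $1,j,j^2$. The
words \emph{even} and \emph{odd} will refer to the reflection $z\mapsto\bar z$.
For a point $x+iy$, put
\[
X=\frac{2\pi}{3}(1-x)\,,\qquad Y=\frac{2\pi}{3\sqrt3}\,y\,,
\]
so that $\wb{\cT}=\{3|Y|\le X\le\pi\}$. The Neumann eigenfunctions of $\cT$ were
found by Lam\'e; see \cite{McC} for proofs, and \cite[Section~4]{LS} for the
first ones. We use the following fact: the eigenspace of
$\nu_2(\cT)=\frac{16\pi^2}{27}$ is spanned by the even function $\phi$ and the
odd function $\psi$ given by
\begin{equation}\label{E-lame}
\phi=\cos2Y+2\cos X\cos Y\,,\qquad \psi=\sin2Y-2\cos X\sin Y\,.
\end{equation}

Define
\begin{equation}\label{E-SC}
F(z)=c\int_0^z(1-\zeta^3)^{-2/3}\,d\zeta\,,
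\end{equation}
where $c>0$ is chosen so that $F(1)=1$. By the Schwarz--Christoffel theorem
\cite[Chap.~V]{Ne}, $F$ maps $\D$ conformally onto $\cT$, and $\wb{\D}$
homeomorphically onto $\wb{\cT}$. Formula \eqref{E-SC} shows that $F(jz)=jF(z)$,
that $F(\bar z)=\wb{F(z)}$, and that $F$ extends holomorphically, with $F'\ne0$,
near each point of $\wb{\D}\setminus V$. In particular, $F$ fixes the points of
$V$, and $F(-1)=-\frac12$.

\begin{lemma}\label{L-u0}
The function $u_0:=\phi\circ F$ satisfies:
\begin{enumerate}
\item $\max_{\wb{\D}}|u_0|=u_0(1)=3$;
\item $u_0\ge-1$ on the diameter $[-1,1]$, and $u_0(j)=u_0(j^2)=-\frac32$;
\item $\nabla u_0$ does not vanish on $\wb{\D}\setminus(V\cup\{-1\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $|\phi|\le3$. On the real axis, $\phi=1+2\cos X$. The vertex $1$
corresponds to $(X,Y)=(0,0)$, and the vertices $j,j^2$ to $(\pi,\pm\frac\pi3)$.
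This gives Assertions~(1) and~(2).

On $\wb{\cT}$, we have $\cos Y\ge\frac12$. Hence
$\partial_X\phi=-2\sin X\cos Y$ vanishes only at the vertex $1$ and on the side
$X=\pi$. On this side, $\partial_Y\phi=2\sin Y\,(1-2\cos Y)$ vanishes only at
the end points and at the mid-point $F(-1)$. Assertion~(3) follows.
\end{proof}

\subsection{The domains $\Omega_t$}\label{SS-family}

For $0\le t\le\frac12$, let
\[
r_t=1-t^3\,,\qquad G_t=F(r_t\D)\,.
\]
The domains $G_t$ exhaust $G_0=\cT$ from inside as $t$ decreases to $0$. A
dilation turns them into a family which increases with $t$.

\begin{definition}
Fix $\delta>0$ such that $\delta\wb{\D}\subset G_{1/2}$, and let $b=3c/\delta$.
For $0\le t\le\frac12$, we set $\Omega_t:=e^{bt}G_t$.
\end{definition}

\begin{proposition}\label{P-family}
Let $0\le s<t\le\frac12$.
\begin{enumerate}
\item The domain $\Omega_t$ is invariant under the symmetries of $\cT$. It is
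strictly convex, and its boundary is real analytic with positive curvature.
\item We have $\wb{\Omega_s}\subset\Omega_t$, and
$\cT\subset\Omega_t\subset e^{bt}\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion~(1). The invariance holds because $F$ commutes with $z\mapsto jz$ and
$z\mapsto\bar z$. The boundary of $G_t$ is the regular, analytic, simple closed
curve $\theta\mapsto F(z)$, where $z=r_te^{i\theta}$. The argument of its
tangent vector $izF'(z)$ has $\theta$-derivative
\[
\operatorname{Re}\Big(1+\frac{zF''(z)}{F'(z)}\Big)
=\operatorname{Re}\frac{1+z^3}{1-z^3}>0\,.
\]
The curvature is therefore positive, and $G_t$ is strictly convex.\smallskip

Assertion~(2). For $|z|\le1$,
\[
|F(r_sz)-F(r_tz)|\le c\int_{r_t}^{r_s}(1-\rho)^{-2/3}\,d\rho=3c\,(t-s)=h\delta\,,
\]
where $h=b(t-s)$. Since $G_t$ is convex and contains $\delta\wb{\D}$, and since
$1+h<e^h$, we obtain
\[
\wb{G_s}\subset\wb{G_t}+h\delta\wb{\D}\subset(1+h)\,\wb{G_t}\subset e^hG_t\,.
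\]
This means that $\wb{\Omega_s}\subset\Omega_t$. The other inclusions follow from
$\Omega_0=\cT$ and $G_t\subset\cT$.
\end{proof}

\section{Proof of Theorem~\ref{T-main}}\label{S-proof}

In view of Proposition~\ref{P-family}, it remains to prove Assertion~(2) of the
theorem. That assertion is invariant under dilations, so we work with $G_t$. We
write $\lambda_t=\nu_2(G_t)$, for $0<t\le\frac12$.

\subsection{Convergence of the even eigenfunctions}\mbox{}\smallskip

\noi\textbf{Claim 1.} \emph{The eigenvalue $\lambda_t$ has an even
eigenfunction $\phi_t$.}\smallskip

Let $\varphi$ be any eigenfunction for $\lambda_t$. If
$\varphi\circ\sigma=-\varphi$ for each of the three reflections $\sigma$ of
$\cT$, then $\varphi$ vanishes on the three axes, and has a nodal domain in each
of the six sectors between them. This contradicts Theorem~\ref{T-courant}. Hence
$\varphi+\varphi\circ\sigma\ne0$ for some $\sigma$. Composing this
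eigenfunction with a rotation of $\cT$, we obtain $\phi_t$. \qed\medskip

Since $G_t$ is smooth, the function $u_t(z):=\phi_t(F(r_tz))$ is smooth on
$\wb{\D}$. We normalize it by $\max|u_t|=3$ and $u_t(1)\ge0$. It satisfies
\begin{equation}\label{E-disk}
-\Delta u_t=\lambda_t\,w_t\,u_t \text{ in } \D\,,\qquad
\partial_nu_t=0 \text{ on } \partial\D\,,
\end{equation}
where $w_t(z)=r_t^2\,|F'(r_tz)|^2=c^2r_t^2\,w(r_tz)$. When $t\to0$, $w_t$ tends
to $|F'|^2$ pointwise in $\D$. For $|z|\le1$ and $0\le r\le1$, we have
\[
|1-z^3|\le|1-r^3z^3|+(1-r^3)\le2\,|1-r^3z^3|\,,
\]
and therefore
\begin{equation}\label{E-dom}
0<w_t\le2^{4/3}c^2\,w\,.
\end{equation}

\noi\textbf{Claim 2.} \emph{When $t\to0$, $u_t\to u_0$ uniformly on $\wb{\D}$,
and $\nabla u_t\to\nabla u_0$ uniformly on the compact subsets of
$\wb{\D}\setminus V$.}\smallskip

The odd function $\psi$ has mean zero on $G_t$. By Rayleigh's principle,
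\[
\limsup_{t\to0}\lambda_t\le
\lim_{t\to0}\frac{\int_{G_t}|\nabla\psi|^2}{\int_{G_t}\psi^2}=\nu_2(\cT)\,.
\]
By \eqref{E-disk} and \eqref{E-dom}, Lemma~\ref{L-comp} applies to $(u_{t_m})$,
for any sequence $t_m\to0$. Along a subsequence, $u_{t_m}$ tends to some $u$ in
the sense of that lemma, and $\lambda_{t_m}$ tends to some
$\lambda\le\nu_2(\cT)$. It suffices to show that $u=u_0$.

Let $\eta\in C^\infty(\R^2)$. The function $\eta\circ F$ is bounded, and belongs
to $H^1(\D)$ by conformal invariance of the Dirichlet integral. From
\eqref{E-disk}, we get
\[
\int_\D\nabla u_t\cdot\nabla(\eta\circ F)=\lambda_t\int_\D w_t\,u_t\,(\eta\circ F)\,,
\qquad \int_\D w_t\,u_t=0\,.
\]
We pass to the limit, by weak convergence in the first integral and by dominated
convergence in the other two, and we change variables by $F$. The function
$v=u\circ F^{-1}$ belongs to $H^1(\cT)$, being bounded with finite Dirichlet
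integral, and it satisfies
\[
\int_\cT\nabla v\cdot\nabla\eta=\lambda\int_\cT v\,\eta\,,\qquad\int_\cT v=0\,.
\]
The restrictions of the functions $\eta$ are dense in $H^1(\cT)$, and
$\max|v|=3$. So $v$ is a nonconstant Neumann eigenfunction of $\cT$, and its
eigenvalue $\lambda\le\nu_2(\cT)$ must equal $\nu_2(\cT)$. Since $v$ is even, it
is a multiple of $\phi$, by \eqref{E-lame}. Finally, $\max|u|=3$ and $u(1)\ge0$,
so that $u=u_0$ by Lemma~\ref{L-u0}(1). \qed

\subsection{Counting the nodal domains}

Fix any $a\in\,]1,\frac32[$\,.\medskip

\noi\textbf{Claim 3.} \emph{There exists $t_0>0$ such that, for $0<t<t_0$, the
function $u_t+a$ has exactly three nodal domains in $\D$.}\smallskip

Let $W_0$, $W_1$, $W_2$ be the sets of points of $\wb{\D}$ at distance less than
$\varepsilon$ from $[-1,1]$, $j$, $j^2$ respectively. By Lemma~\ref{L-u0}(2), we
can fix $\varepsilon>0$ so that $u_0+a$ is positive on $\wb{W_0}$, and negative
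on $\wb{W_1}\cup\wb{W_2}$. The compact set
$K=\wb{\D}\setminus(W_0\cup W_1\cup W_2)$ avoids $V\cup\{-1\}$. By
Lemma~\ref{L-u0}(3) and Claim~2, there exists $t_0\in\,]0,\frac12]$ such that,
for $0<t<t_0$,
\begin{equation}\label{E-signs}
\left\{
\begin{array}{ll}
u_t+a>0 & \text{on } W_0\,,\\[3pt]
u_t+a<0 & \text{on } W_1\cup W_2\,,\\[3pt]
\nabla u_t\ne0 & \text{on } K\,.
\end{array}
\right.
\end{equation}
Each set $W_k\cap\D$ is convex, and hence lies in a single nodal domain
$\omega_k$ of $u_t+a$. These three nodal domains are distinct. Indeed, $u_t+a$
is positive on $\omega_0$ and negative on $\omega_1$ and $\omega_2$; the last
two cannot meet the diameter $[-1,1]$, and lie on opposite sides of it.

Let $\omega$ be any nodal domain of $u_t+a$, and let $p$ be a point at which
$|u_t+a|$ attains its maximum over $\wb{\omega}$. This maximum is positive, so
$u_t+a$ does not vanish on $B\cap\D$, for a small open disk $B$ centered at $p$.
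The convex set $B\cap\D$ meets $\omega$, and is thus contained in $\omega$. It
follows that $p$ is a local extremum of $u_t$ on $\wb{\D}$. Hence
$\nabla u_t(p)=0$. This is also true when $p\in\partial\D$: the tangential
derivative vanishes at an extremum, and the normal derivative vanishes by
\eqref{E-disk}.

By \eqref{E-signs}, $p$ belongs to some $W_k$. As $W_k$ is open in $\wb{\D}$, it
meets $\omega$, and therefore $\omega=\omega_k$. This proves the claim.\medskip

The map $z\mapsto F(r_tz)$ is a homeomorphism from $\D$ onto $G_t$. By Claim~3,
$\phi_t+a$ has exactly three nodal domains in $G_t$, for $0<t<t_0$. Dilating by
$e^{bt}$, we obtain Assertion~(2) of Theorem~\ref{T-main}. \qed

\end{document}
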